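# Exponential decay of fidelity correlators under non-Abelian decoherence in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong-to-weak spontaneous symmetry breaking is the loss, through local decoherence, of the ability to detect a pair of distant charges. It is measured by the fidelity correlator. For a continuous symmetry in two dimensions, this correlator is known to decay at least as a power law. For SU(2), Ma, Sarma and Xu predicted that it decays exponentially at every noise strength. We prove this for every compact connected semisimple group, every nontrivial charge and every finite time. The theorem covers nearest-neighbor Lindbladians and circuits of channels with bounded charge transfer, acting on a product of singlets. The noise may be coherent, non-commuting and inhomogeneous. The main step shows that the quantum Fisher information of a slowly varying rotation can be cancelled by rotations at shorter scales. A comparison of Gram matrices then reduces the problem to classical decoding at low noise. Earlier proofs of exponential decay at arbitrary noise strength were limited to one dimension or to special models with large groups.

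**Keywords:** strong-to-weak symmetry breaking, fidelity correlator, quantum Fisher information, Lindblad dynamics, Mermin–Wagner theorem, cluster expansion.

## 1 Introduction

Strong-to-weak spontaneous symmetry breaking (SWSSB) is a form of order specific to mixed quantum states [1, 2, 3]. A state $\rho$ is *strongly symmetric* under a group $G$ if $U(g)\rho=\rho$ for all $g\in G$. Insert charges at two sites $x$ and $y$ with an operator $O=O_xO_y$. The *fidelity correlator*
$$
F(\rho,O\rho O^*)=\|\sqrt\rho\,O\sqrt\rho\|_1 \tag{1.1}
$$
tells how hard it is to notice the insertion. The state has SWSSB if (1.1) stays bounded away from zero as $|x-y|\to\infty$. It is critical if (1.1) decays as a power law.

This order appears in several places. For $G=\mathbb Z_2$, its onset is dual to the decoding threshold of the toric code [1, 2]. For $G=\mathrm U(1)$, it has been related to the emergence of hydrodynamics, and field theory and numerics indicate a critical phase in two dimensions after a finite time [4]. We ask whether such a phase can exist for a non-Abelian symmetry such as spin rotation.

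### 1.1 Previous work

Ma, Sarma and Xu prove a Mermin–Wagner theorem for local decoherence [5]. For any compact connected Lie group, they bound the fidelity correlator in two dimensions by a power law, using slowly varying rotations about a single axis. For SU(2) rotors under singlet-pair noise, they use a replica renormalization group to predict exponential decay at every noise strength. They also predict a correlation length at most exponential in that strength.

The same authors prove exponential decay for fundamental charges in $\mathrm{Sp}(N)$ rotor models with $N$ large [6]. Sala et al. study non-Abelian channels and obtain exponential decay in one dimension [7]. Divi, Lessa and Wang [8] and Zhang [9] introduce local versions of the fidelity correlator, and we use the one-point version.

The prediction of [5] is the mixed-state counterpart of Polyakov's prediction for the Heisenberg model [10], which has recently been proved [11, 12]. Those results concern classical Gibbs measures, and we do not use them. A decohered state comes with no Gibbs description, and (1.1) is a nonlinear function of it.

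Our proof borrows several ideas. Lowering a Fisher information by acting on a discarded subsystem is standard in quantum metrology [13]. Expanding $du\,u^{-1}$ in the amplitude of $u$ to reach fields that are not gradients is familiar from the energy representation of gauge groups [14]. We also use the Gram matrix criterion for converting families of pure states [15] and the Peierls argument for minimum-weight decoding [16]. Our cluster expansion rests on a Lindbladian variant of the volume-tailed Lieb–Robinson bounds of McDonough et al. [17].

### 1.2 Contributions and outline

Section 2 states the model. Section 3 expresses the overlaps of rotated states through a convergent expansion. Section 4 shows that the Fisher information of slow rotations can be made arbitrarily small. Section 5 compares the rotated states with a classical error model, and Section 6 decodes that model.

Our main result is Theorem 6.1. Let $G$ be compact, connected and semisimple. After any time $t$, for $O_x$ charged and $O_y$ arbitrary,
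$$
F(\rho,O\rho O^*)\le C\,\|O_x\|\,\|O_y\|\,e^{-|x-y|/\xi},\qquad \xi\le\exp\big(Cs^6(1+t)^{12}\big). \tag{1.2}
$$
Here $s$ measures the charge moved by one term of the generator, and $C$ depends only on $G$. The bound is uniform in the volume.

For the SU(2) model of [5] we obtain $\xi\le\exp(C(1+t)^3)$. This proves the predicted exponential decay. It does not reach the finer prediction $\log\xi=O(t)$. Section 7 gives this and other consequences.

**Notation.** Distances on $\mathbb Z^2$ are in the maximum norm. The constants $C,c>0$ depend only on $G$ and may change from line to line. We fix an invariant norm $|\cdot|$ on the Lie algebra $\mathfrak g$ and extend it to $\mathfrak g_{\mathbb C}$. The trace norm is $\|\cdot\|_1$ and the diamond norm is $\|\cdot\|_\diamond$. Inner products are linear in the second argument.

## 2 Decoherence with a strong symmetry

Let $G$ be a compact connected semisimple Lie group. Passing to its universal cover, which is compact, we assume that $G$ is simply connected.

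Each site $x\in\mathbb Z^2$ carries a separable Hilbert space with a continuous unitary representation $\pi_x$ of $G$. All but finitely many of these spaces are one-dimensional. A site may include an *ancilla*, a tensor factor on which $G$ acts trivially and which is discarded at the end. For $u:\mathbb Z^2\to G$, put $U(u)=\bigotimes_x\pi_x(u_x)$.

Edges $e=(x,y)$ point right or up, and $x$ is the *base point* of $e$. We say that an edge lies in a set of sites if its base point does. The state $\rho=\rho(t)$ solves
$$
\dot\rho(\tau)=\sum_e\mathcal L_e(\tau)\rho(\tau),\qquad
\mathcal L_e\sigma=-i[M_e,\sigma]+\sum_j\Big(V_{e,j}\sigma V_{e,j}^*-\tfrac12\{V_{e,j}^*V_{e,j},\sigma\}\Big). \tag{2.1}
$$
The operators $M_e=M_e^*$ and $V_{e,j}$ act on the two sites of $e$, and $\mathcal L_e$ is piecewise continuous in $\tau$. We write $T=1+t$.

For $a,a'\in\mathfrak g$ and $e=(x,y)$, define the twisted generator
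$$
\mathcal L_e^{a,a'}=\mathcal C\,\mathcal L_e\,\mathcal C^{-1},\qquad \mathcal C\sigma=\pi_y(e^{a})\,\sigma\,\pi_y(e^{-a'}).
$$
We make three assumptions.

**Assumption 1 (singlets).** The state $\rho(0)$ is a product of pure one-site states, each given by a $G$-invariant vector.

**Assumption 2 (strong symmetry).** The operators $M_e$ and $V_{e,j}$ commute with $\pi_x(g)\otimes\pi_y(g)$ for all $g\in G$.

**Assumption 3 (bounded charge transfer).** For some $s\ge1$, each $\mathcal L_e^{a,a'}(\tau)$ extends holomorphically to all $a,a'\in\mathfrak g_{\mathbb C}$ with $|a|,|a'|\le1/s$, and has diamond norm at most $1$ there.

The bound $1$ only fixes the unit of time. By the Schwarz lemma,
$$
\|\mathcal L_e^{a,a'}-\mathcal L_e\|_\diamond\le2s\max(|a|,|a'|). \tag{2.2}
$$

**Example 1 (spins).** For bounded spins and bounded couplings, Assumption 3 holds with $s$ proportional to the largest spin. A columnar state of spin-$\frac12$ singlet dimers satisfies Assumption 1 once each dimer is regarded as a site.

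**Example 2 (rotors).** The model of [5] has $G=\mathrm{SU}(2)$, site spaces $L^2(G)$ and constant initial wave functions. For an irreducible representation $D^\Lambda$ of dimension $d_\Lambda$, let
$$
\Phi^\Lambda_{xy}(\sigma)=\sum_{i,j}K_{ij}\sigma K_{ij}^*,\qquad K_{ij}=d_\Lambda^{-1/2}D^\Lambda(g_x^{-1}g_y)_{ij}.
$$
The generator is $\mathcal L_e=\Phi_e^{1/2}-\mathrm{id}$. Twisting replaces $g_x^{-1}g_y$ by $g_x^{-1}e^{-a}g_y$. So Assumption 3 holds with $s=1$ after rescaling time by a constant.

**Example 3 (circuits).** A two-site channel with invariant Kraus operators $K_j$ is produced in time $\pi/2$ by the Hamiltonian $i\sum_j(K_j\otimes|j\rangle\langle0|-K_j^*\otimes|0\rangle\langle j|)$, acting on a fresh ancilla. Circuits of strongly symmetric nearest-neighbor channels on spins are therefore included, with $t$ proportional to the depth.

We now define the quantity to be bounded. Let $A$ be a finite set of sites, and let $B=\{x:\operatorname{dist}(x,A)<r\}$. Let $\rho_B$ be the reduced state on $B$, without the ancillas. For a bounded operator $O$ on $A$, acting trivially on the ancillas, the *local fidelity* is
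$$
\mathsf F_B(O)=\|\sqrt{\rho_B}\,O\sqrt{\rho_B}\|_1=\sup_M|\langle\Psi,OM\Psi\rangle|. \tag{2.3}
$$
Here $\Psi$ is any purification of $\rho$. The supremum is over contractions $M$ acting on the purifying system, the ancillas and the sites outside $B$. The second equality is the duality behind Uhlmann's theorem [18].

The function $\mathsf F_B$ is a seminorm, bounded by the operator norm. We write $g\cdot O=U(g)OU(g)^*$ and call $O$ *charged* if $\int_G g\cdot O\,dg=0$.

## 3 Overlaps of rotated states

A *field* $a$ assigns an element $a_e\in\mathfrak g$ to each edge and has finite support. We also view it as a map from $\mathbb Z^2$ to $\mathfrak g^2$, with norms $\|a\|_2$ and $\|a\|_\infty$. A slowly varying $u:\mathbb Z^2\to G$ defines the field
$$
(a_u)_e=\log(u_yu_x^{-1}),\qquad e=(x,y).
$$
Let $\varrho(a,a')$ be the result of evolving $\rho(0)$ for time $t$ with the generator $\sum_e\mathcal L_e^{a_e,a'_e}$. Put $Z(a,a')=\operatorname{tr}\varrho(a,a')$.

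**Lemma 3.1.** There are an auxiliary Hilbert space and unit vectors $\Psi(a)$ such that tracing it out of $|\Psi(a)\rangle\langle\Psi(a')|$ gives $\varrho(a,a')$. The vector $\Psi=\Psi(0)$ purifies $\rho$, and $U(u)\Psi=\Psi(a_u)$.

*Proof.* Take fields $a^1,\dots,a^m$. The block operator $[\varrho(a^i,a^j)]_{i,j}$ solves a Lindblad equation with positive initial value. Its terms are the $\mathcal L_e$, conjugated by the unitaries $\sum_i|i\rangle\langle i|\otimes\pi_y(e^{a^i_e})$. So $\varrho$ is a positive semidefinite kernel, and its Kolmogorov decomposition gives the vectors $\Psi(a)$.

On an edge, $\pi_x(u_x)\pi_y(u_y)$ equals $\pi_y(u_yu_x^{-1})$ times the constant rotation by $u_x$. By Assumptions 1 and 2, it follows that $\varrho(a_u,0)=U(u)\rho$. Hence $\langle U(u)\Psi,\Psi(a_u)\rangle=1$. ∎

In particular $U(g)\Psi=\Psi$ for constant $g$, and so $\mathsf F_B(g\cdot O)=\mathsf F_B(O)$.

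Small fields are weak perturbations of the dynamics, although the dynamics itself runs for a long time. The next lemma controls such perturbations. Tile $\mathbb Z^2$ by *blocks* of side $b$. Join two blocks when their positions in the grid of blocks are at distance at most $8$. The letter $X$ denotes a finite connected set of blocks. Extend the dynamics to $[0,T]$ by setting $\mathcal L_e(\tau)=0$ for $\tau>t$.

**Lemma 3.2 (cluster expansion).** There are constants $C_0,c_0$ with the following property. Let $b\ge C_0T$. Add to the generator finitely many superoperators $\mathcal D_e(\tau)$, each acting within distance $b$ of the base point of $e$, with
$$
\int_0^T\|\mathcal D_e(\tau)\|_\diamond\,d\tau\le c_0b^{-2}.
$$
Then the trace of the evolved operator at time $T$ equals $\exp\sum_X\varphi_X$. Each $\varphi_X$ depends holomorphically on the $\mathcal D_e$ with $e$ in $X$, depends on no others, and vanishes when these are zero. For every block $\beta$,
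$$
\sum_{X\ni\beta}e^{20|X|}\,\|\varphi_X\|\le1, \tag{3.1}
$$
where $\|\varphi_X\|$ is the supremum of $|\varphi_X|$ over the allowed perturbations.

*Proof.* See Appendix A. ∎

We are free to enlarge $C_0$. Apply the lemma with $\mathcal D_e=\mathcal L_e^{a_e,a_e'}-\mathcal L_e$. By (2.2), we obtain
$$
Z(a,a')=\exp\sum_X\varphi_X(a,a')\qquad\text{for complex fields with }\|a\|_\infty,\|a'\|_\infty\le\varepsilon_0, \tag{3.2}
$$
with $b=\lceil C_0T\rceil$ and $\varepsilon_0=c/(sT^3)$. We set
$$
\Gamma=\frac1{b\,\varepsilon_0},\qquad\text{so that}\qquad 1\le\Gamma\le CsT^2 .
$$

Only the part of the expansion that involves both arguments will matter:
$$
\psi_X(a,a')=\varphi_X(a,a')-\varphi_X(a,0)-\varphi_X(0,a'),\qquad \psi=\sum_X\psi_X .
$$
The function $\psi_X$ vanishes when either argument vanishes on $X$. The Schwarz lemma in each argument gives
$$
|\psi_X(a,a')|\le3\|\varphi_X\|\;\frac{\|a1_X\|_\infty}{\varepsilon_0}\;\frac{\|a'1_X\|_\infty}{\varepsilon_0}. \tag{3.3}
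$$

## 4 The Fisher information of slow rotations

Normalize the vectors by $\hat\Psi(a)=\Psi(a)/Z(a,0)$. For small real fields,
$$
\langle\hat\Psi(a'),\hat\Psi(a)\rangle=e^{\psi(a,a')}. \tag{4.1}
$$
This kernel is analytic, so $\hat\Psi$ is differentiable at $0$. Write
$$
\hat\Psi(a)=\Psi+J(a)+R(a),
$$
where $J$ is the derivative at $0$. Both $J(a)$ and $R(a)$ are orthogonal to $\Psi$.

The number $4\|J(a)\|^2$ is the quantum Fisher information of the family $\Psi(za)$ at $z=0$. Since $\|a1_X\|_\infty^2\le\sum_{e\in X}|a_e|^2$, the bounds (3.1) and (3.3) give
$$
\|J(a)\|\le2\varepsilon_0^{-1}\|a\|_2. \tag{4.2}
$$
For a gradient field, (4.2) bounds the Fisher information by the quadratic form of the lattice Laplacian. This is the type of estimate behind the Mermin–Wagner theorem. We improve on it by showing that, for slowly varying $a$, almost all of $J(a)$ can be produced by local operators on the system.

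### 4.1 Local rotations that imitate a uniform field

For a smooth $f:\mathbb R^2\to\mathfrak g$ supported in $[-1,1]^2$, define
$$
w(f)=\frac13\Big(\int[f,[f,\partial_if]]\,dx\Big)_{i=1,2}\in\mathfrak g^2 .
$$
These vectors span $\mathfrak g^2$. To see this, take a nonzero, even, nonnegative bump $\chi$, and let $f=\chi\cdot(P+x_iP')$ with $P,P'\in\mathfrak g$. Then
$$
[f,[f,df]]=\chi^3\big([P,[P,P']]+x_i[P',[P,P']]\big)\,dx_i .
$$
The second term integrates to zero. The elements $[P,[P,P']]$ span $\mathfrak g$, because the Casimir operator of the adjoint representation is invertible. We fix functions $f_j$ such that the $w(f_j)$ form a basis of $\mathfrak g^2$.

Put $\theta=c/\Gamma$ with $c$ small. For a scale $\lambda\ge b$ and a center $z\in\mathbb Z^2$, let
$$
u_x=\exp\Big(\theta f_j\big((x-z)/\lambda\big)\Big).
$$
The fields $a_u$ and $a_{u^{-1}}$ are supported within distance $\lambda+1$ of $z$, and
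$$
\|a_{u^{\pm1}}\|_\infty\le\frac{C\theta}\lambda\le\frac{\varepsilon_0b}{4\lambda}. \tag{4.3}
$$
Define
$$
p_{j,\lambda,z}=\frac{U(u)}{\langle\Psi,U(u)\Psi\rangle}-\frac{U(u)^*}{\langle\Psi,U(u)^*\Psi\rangle}.
$$
This operator is anti-Hermitian. It acts within distance $\lambda$ of $z$ and acts trivially on the ancillas.

By (3.1), (3.3) and (4.3), we have $|\psi(a_u,a_u)|\le C$. Since $|Z(a_u,0)|^{-2}=e^{\psi(a_u,a_u)}$, it follows that $\|p_{j,\lambda,z}\|\le C$. Lemma 3.1 gives
$$
p_{j,\lambda,z}\Psi=J(a_u-a_{u^{-1}})+R_{j,\lambda,z},\qquad R_{j,\lambda,z}=R(a_u)-R(a_{u^{-1}}). \tag{4.4}
$$

We compute the total of the field in (4.4). On an edge, let $f$ be the value of the rescaled $f_j$ at the base point and $\delta$ its increment. The Baker–Campbell–Hausdorff formula gives
$$
(a_u-a_{u^{-1}})_e=2\theta\delta+\tfrac13\theta^3[f,[f,\delta]]+O\big(\theta^3|\delta|^2+\theta^5|\delta|\big).
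$$
The first term telescopes when summed over the edges of one direction. Take $z=0$ and put $m_{j,\lambda}=(a_u-a_{u^{-1}})/(\lambda\theta^3)$. Then
$$
w_{j,\lambda}:=\sum_xm_{j,\lambda}(x)=w(f_j)+O(\theta^2+\lambda^{-1}),\qquad \sum_x|m_{j,\lambda}(x)|\le C\theta^{-2}. \tag{4.5}
$$
Since $\theta$ is small and $\lambda\ge C_0$, the vectors $w_{j,\lambda}$ form a basis of $\mathfrak g^2$, with coordinate maps bounded by $C$.

### 4.2 Remainders at different scales are nearly orthogonal

**Lemma 4.1.** Let $b\le\lambda'\le\lambda$, and let $\gamma,\gamma'$ be finitely supported real functions on $\mathbb Z^2$. Then
$$
\Big|\Big\langle\frac1{\lambda'}\sum_{z'}\gamma'(z')R_{j',\lambda',z'},\ \frac1\lambda\sum_z\gamma(z)R_{j,\lambda,z}\Big\rangle\Big|\le C\,\frac{\lambda'}\lambda\,\|\gamma\|_2\|\gamma'\|_2 .
$$

*Proof.* Let $a$ be one of the two fields $a_{u^{\pm1}}$ at $(j,\lambda,z)$, and let $a'$ be one of the two at $(j',\lambda',z')$. Put
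$$
\nu(z,z')=\Big(\frac b{\lambda'}\Big)^2\sum_X\|\varphi_X\|,
$$
where the sum is over the $X$ that meet both the square of radius $\lambda+1$ around $z$ and the square of radius $\lambda'+1$ around $z'$.

A square of radius $\lambda+1$ meets at most $C(\lambda/b)^2$ blocks. A set $X$ meets at most $C\lambda^2|X|$ translates of that square. The same holds for $\lambda'$. So (3.1) gives
$$
\nu\le C,\qquad \sum_z\nu(z,z')\le C\lambda^2,\qquad\sum_{z'}\nu(z,z')\le C\lambda^2. \tag{4.6}
$$

Consider $e^{\psi(\zeta a,\zeta'a')}-1$ on the bidisc $|\zeta|\le2\lambda/\lambda'$, $|\zeta'|\le2$. By (3.3) and (4.3), it is holomorphic there and bounded by $C\nu(z,z')$. By (4.1), the product $\langle R(a'),R(a)\rangle$ is the sum of its Taylor coefficients of degree at least two in each variable. Cauchy's estimates give
$$
|\langle R(a'),R(a)\rangle|\le C(\lambda'/\lambda)^2\,\nu(z,z').
$$
The Schur test with (4.6) bounds the expression in the lemma by $C(\lambda'/\lambda)^2\lambda^2(\lambda\lambda')^{-1}\|\gamma\|_2\|\gamma'\|_2$, as claimed. ∎

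### 4.3 Averaging over scales

Let $\lambda$ range over the $n$ scales $2b,4b,\dots,2^nb$. Given a field $a$, expand $a(z)=\sum_j\gamma_{j,\lambda}(z)\,w_{j,\lambda}$ and set
$$
H(a)=\frac1n\sum_{\lambda,j,z}\frac{\gamma_{j,\lambda}(z)}{\lambda\theta^3}\,p_{j,\lambda,z}.
$$
Apply (4.4) to each term of $H(a)\Psi$. By Lemma 4.1, the remainders contribute a vector whose squared norm is at most
$$
\frac C{n^2\theta^6}\sum_{\lambda'\le\lambda}\frac{\lambda'}\lambda\,\|a\|_2^2\le\frac{C\Gamma^6}n\|a\|_2^2 .
$$
The other terms contribute $J(\tilde a)$, where $\tilde a=\frac1n\sum_{\lambda,j}\gamma_{j,\lambda}*m_{j,\lambda}$. By (4.5),
$$
\tilde a(x)-a(x)=\frac1n\sum_{\lambda,j,y}\big(\gamma_{j,\lambda}(x-y)-\gamma_{j,\lambda}(x)\big)\,m_{j,\lambda}(y).
$$
We bound $\|\tilde a-a\|_2$ with (4.5) and then apply (4.2). This proves the following.

**Theorem 4.2 (cancellation of the Fisher information).** Let $n\ge1$ and $\ell\ge2^{n+1}b$. There are anti-Hermitian operators $H(a)=\sum_eh_e(a_e)$ with $H(a)\Psi\perp\Psi$ and
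$$
\|J(a)-H(a)\Psi\|\le\frac{C\Gamma^3}{\sqrt n}\|a\|_2+\frac{C\Gamma^2}{\varepsilon_0}\max_{|y|\le\ell}\|a-a(\cdot+y)\|_2. \tag{4.7}
$$
Each $h_e(a_e)$ is linear in $a_e$ and has norm at most $C\Gamma^3|a_e|$. It acts within distance $\ell$ of the base point of $e$, and trivially on the ancillas.

## 5 Reduction to a classical error model

Fix an element $k=e^\kappa\in G$ of order three, and let $\omega=e^{2\pi i/3}$. Only a fixed finite list of such elements will be needed (Appendix B), so constants may depend on $\kappa$.

Let $\ell\ge\max(2^{n+1}b,\,C_0T)$ be an integer and let $L\ge8\ell$ be a multiple of $\ell$. Tile the plane by half-open *cells* $Q$ of side $L$, with corners in $L\mathbb Z^2$. A set of cells is *connected* if it is connected through shared corners. A *labeling* is a finitely supported map $g:L\mathbb Z^2\to\mathbb Z_3$.

### 5.1 Rotations attached to labelings

We interpolate each labeling by a map $u_g$ with $u_g(v)=k^{g_v}$ at every corner $v$. Fix a smooth step function $\chi_0$ from $0$ to $1$ on $[0,1]$, constant near both ends. Along the side from $v$ to $v'$, directed right or up, put
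$$
u_g\big(v+\tau(v'-v)\big)=e^{\chi_0(\tau)m\kappa}\,k^{g_v},
$$
where $m\in\{0,1,2\}$ represents $g_{v'}-g_v$.

Since $G$ is simply connected, the resulting loop around a cell extends to a smooth map on the closed cell. We choose one extension on the unit square for each pattern of four labels modulo a common shift, and rescale it. A common shift acts by right multiplication by a power of $k$. For four equal labels we choose the constant extension.

Write $a_g=a_{u_g}$. On a cell $Q$, this field depends only on the four corner labels modulo a common shift, and it vanishes if they are equal. Finitely many smooth maps are involved, so for $|y|\le\ell$,
$$
\|a_g\|_\infty\le\frac CL,\qquad\|a_g1_Q\|_2\le C,\qquad\|a_g1_Q-(a_g1_Q)(\cdot+y)\|_2^2\le\frac{C\ell}L. \tag{5.1}
$$
Define the corrected rotations and the corresponding vectors by
$$
W_g=e^{-H(a_g)}U(u_g),\qquad\Phi_g=W_g\Psi=e^{-H(a_g)}\Psi(a_g).
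$$

**Lemma 5.1 (weak dependence on the labels).** One can choose $n$, $\ell$ and $L$ with $\log L\le C(\Gamma^6+\log(2sT))$ so that
$$
\langle\Phi_{g'},\Phi_g\rangle=\alpha(g)\overline{\alpha(g')}\,\exp\sum_Y\vartheta_Y(g,g'). \tag{5.2}
$$
Here $\alpha$ does not vanish, and $Y$ ranges over finite connected sets of cells. Each $\vartheta_Y$ is a Hermitian kernel. It depends on each argument only through its restriction to the corners of $Y$, modulo a common shift. For every cell $Q$,
$$
\sum_{Y\ni Q}e^{20|Y|}\sup|\vartheta_Y|\le1. \tag{5.3}
$$

*Proof.* Consider the kernel $\operatorname{tr}\big(e^{-H(a)}\varrho(a,a')e^{H(a')}\big)$. It arises from the twisted dynamics on $[0,t]$, followed on $[t,T]$ by the terms
$$
\sigma\mapsto-h_e(a_e)\sigma+\sigma h_e(a'_e).
$$
We extend $h_e$ complex-linearly and apply Lemma 3.2 with blocks of side $\ell$, aligned with the cells. This gives an expansion of the form (3.2), with radius
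$$
\varepsilon_1=\frac c{(sT+\Gamma^3)\,\ell^2}.
$$
Denote its mixed terms by $\psi^H_X$ and their sum by $\psi^H$. They obey (3.3) with $\varepsilon_1$ in place of $\varepsilon_0$. They are Hermitian on real fields, because the construction in Appendix A commutes with taking adjoints. As in (4.1), the bilinear part of $\psi^H(a,a')$ is
$$
\big\langle J(a')-H(a')\Psi,\ J(a)-H(a)\Psi\big\rangle. \tag{5.4}
$$

Let $\vartheta_Y(g,g')$ be the sum of $\psi^H_X(a_g,a_{g'})$ over those $X$ that meet exactly the cells of $Y$. Since $L\ge8\ell$, such a $Y$ is connected. Also $|Y|\le|X|$. This gives (5.2) with the stated dependence on the labels.

Put $\delta=C/(L\varepsilon_1)$, so that $\|a_g\|_\infty\le\delta\varepsilon_1$. We will have $\delta\le1/2$.

*Sets with at least two cells.* A set $X$ that meets both $Q$ and another cell contains one of at most $CL/\ell$ blocks near the boundary of $Q$. By (3.1) and (3.3), the sets $Y$ with $|Y|\ge2$ contribute at most $C(L/\ell)\delta^2$ to (5.3).

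*A single cell.* By the same count, $\vartheta_{\{Q\}}(g,g')$ differs from $\psi^H(a_g1_Q,a_{g'}1_Q)$ by at most $C(L/\ell)\delta^2$. By Cauchy's estimates and (3.1), the terms of degree at least three in the latter sum to at most $C(L/\ell)^2\delta^3$. The bilinear part is bounded by (5.4), (4.7) and (5.1).

Altogether, the left side of (5.3) is at most
$$
C\Big(\frac{\Gamma^6}n+\frac{\Gamma^4\ell}{\varepsilon_0^2L}+\frac1{L\ell\,\varepsilon_1^2}+\frac1{L\ell^2\varepsilon_1^3}\Big).
$$
Take $n=\lceil C\Gamma^6\rceil$ with $C$ large, and take the least admissible $\ell$. Then a value of $L$ that is polynomial in $s$, $T$, $\Gamma$ and $\ell$ makes this expression at most $1$, with $\delta\le1/2$. ∎

### 5.2 Comparison with random neutral charges

Put $\mu_Y=3^{4|Y|}\sup|\vartheta_Y|$. Since $3^4<e^5$, the bound (5.3) gives
$$
\sum_{Y\ni Q}\mu_Ye^{15|Y|}\le1. \tag{5.5}
$$
Define a random configuration of charges $q:L\mathbb Z^2\to\mathbb Z_3$ as follows. Each $Y$ is *active* with probability $1-e^{-\mu_Y}$, independently of the others. An active $Y$ places on its corners an independent uniform configuration with total charge zero. The configuration $q$ is the sum of these contributions.

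Let $1_Y(g,g')$ equal $1$ if $g-g'$ is constant on the corners of $Y$, and $0$ otherwise. Then
$$
\tilde K(g,g'):=\mathbb E\,\omega^{\sum_vq_v(g_v-g'_v)}=\exp\sum_Y\mu_Y\big(1_Y(g,g')-1\big). \tag{5.6}
$$

**Lemma 5.2.** There are unit vectors $\eta_g$ such that the vectors $\Phi_g\otimes\eta_g$ have Gram matrix $\tilde K$.

*Proof.* The kernel $\vartheta_Y$ comes from a Hermitian matrix with at most $3^{4|Y|}$ rows, indexed by the corner labels modulo a common shift. That matrix has norm at most $\mu_Y$. Hence $\mu_Y1_Y-\vartheta_Y$ is positive semidefinite. By the Schur product theorem, so is $\exp\sum_Y(\mu_Y1_Y-\vartheta_Y)$.

It follows from (5.2) and (5.6) that $\tilde K(g,g')/\langle\Phi_{g'},\Phi_g\rangle$ is positive semidefinite. Its diagonal entries are $1$, so it is the Gram matrix of a family of unit vectors. ∎

## 6 Exponential decay of the fidelity

Let $A$ and $B$ be as in Section 2, with $r\ge5L$. Let $V_{\rm in}$ be the set of corners of all cells within distance $L$ of $A$. Define $V_{\rm out}$ in the same way for $\mathbb Z^2\setminus B$. These two sets are at distance at least $r-4L$. The remaining corners are called *free*.

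Choose $g$ uniformly among the labelings that vanish on $V_{\rm out}$ and take a common value $g_{\rm in}$ on $V_{\rm in}$. Then $H(a_g)$ acts on $B\setminus A$, while $u_g=k^{g_{\rm in}}$ on $A$ and $u_g=1$ outside $B$.

### 6.1 From fidelity to decoding

Suppose that $k\cdot O=\omega^jO$ with $j\in\{1,2\}$. Then $W_gOW_g^*=\omega^{jg_{\rm in}}O$, and $W_g$ commutes with every $M$ in (2.3). Therefore
$$
\langle\Psi,OM\Psi\rangle=\omega^{jg_{\rm in}}\langle\Phi_g,OM\Phi_g\rangle .
$$
Averaging over $g$ gives
$$
\mathsf F_B(O)\le\|O\|\;\big\|\,\mathbb E_g\,\omega^{jg_{\rm in}}|\Phi_g\rangle\langle\Phi_g|\,\big\|_1. \tag{6.1}
$$

Let $q_{\rm in}$ be the total random charge on $V_{\rm in}$. Let $P(m,y)$ be the probability that $q_{\rm in}=m$ and that the charges at the free corners are $y$. The vectors
$$
\tilde\Phi_g=\sum_{m,y}\sqrt{P(m,y)}\;\omega^{mg_{\rm in}+\sum_vy_vg_v}\,|m,y\rangle
$$
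have Gram matrix $\tilde K$. By Lemma 5.2, they are the images of the vectors $\Phi_g\otimes\eta_g$ under an isometry.

A partial trace does not increase the trace norm. So we may replace $\Phi_g$ by $\tilde\Phi_g$ in (6.1). The average is then a weighted shift, with trace norm
$$
\sum_{m,y}\sqrt{P(m,y)\,P(m+j,y)}.
$$
Let $\hat q(y)$ be any estimator of $q_{\rm in}$, with error probability $P_{\rm err}$. In each term of this sum, at least one of $m$ and $m+j$ differs from $\hat q(y)$. The Cauchy–Schwarz inequality gives
$$
\mathsf F_B(O)\le2\|O\|\sqrt{P_{\rm err}}. \tag{6.2}
$$

### 6.2 Minimum-weight decoding

Call a pair $(E',q')$ *admissible* if $E'$ is a finite set of cells, $q'$ is supported on its corners, and $q'$ has total charge zero on each connected component of $E'$. The union $E$ of the active sets, together with $q$, is admissible.

Given $y$, choose an admissible pair $(E',q')$ with free charges $y$ and with $|E'|$ minimal. Let $\hat q(y)$ be the total of $q'$ on $V_{\rm in}$.

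Suppose that $\hat q\ne q_{\rm in}$. Then some component $S$ of $E\cup E'$ carries different totals of $q$ and $q'$ on $V_{\rm in}$. The difference $q-q'$ has total zero on the corners of $S$ and vanishes at free corners. So $S$ has corners in both $V_{\rm in}$ and $V_{\rm out}$, and hence $|S|\ge r/L-4$.

Replacing $(E',q')$ by $(E,q)$ on $S$ gives another admissible pair with free charges $y$. By minimality, $|E'\cap S|\le|E\cap S|$. Thus $|E\cap S|\ge|S|/2$.

For a fixed set $S$ of $m$ cells, Markov's inequality and (5.5) give
$$
\mathbb P\big(|E\cap S|\ge m/2\big)\le e^{-15m/2}\prod_{Y\cap S\ne\emptyset}\big(1+\mu_Ye^{15|Y|}\big)\le e^{-13m/2}.
$$
At most $(8e)^m\le e^{4m}$ connected sets of $m$ cells contain a given cell. At most $C|A|$ cells have a corner in $V_{\rm in}$. Hence
$$
P_{\rm err}\le C|A|\,e^{-2r/L}. \tag{6.3}
$$

### 6.3 From one rotation to the whole group

Any operator $O$ on $A$ splits as $O_0+O_1+O_2$, where $k\cdot O_j=\omega^jO_j$ and $\|O_j\|\le\|O\|$. So (6.2) and (6.3) give
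$$
\mathsf F_B(O-k\cdot O)\le C|A|^{1/2}\|O\|\,e^{-r/L}.
$$
Since $\mathsf F_B$ is $G$-invariant, the same bound holds with $k$ replaced by any conjugate of $k^{\pm1}$.

By Appendix B, every $h\in G$ is a product of at most $C$ such conjugates, with $k$ taken from a fixed finite list. We use one value of $L$ for the whole list. A telescoping sum then gives the same bound for $\mathsf F_B(O-h\cdot O)$, with a larger constant.

If $O$ is charged, then $O=\int_G(O-h\cdot O)\,dh$, so the bound holds for $\mathsf F_B(O)$. For $r<5L$ it follows from $\mathsf F_B(O)\le\|O\|$. Taking $\xi=L$ and recalling that $\Gamma\le CsT^2$, we have proved our main result.

**Theorem 6.1 (exponential decay).** Let $G$ be a compact connected semisimple Lie group. Let $\rho$ be the solution of (2.1) at time $t$, under Assumptions 1–3. There is a length
$$
\xi\le\exp\big(Cs^6(1+t)^{12}\big)
$$
such that, for every finite set $A$, every charged operator $O$ on $A$ and every $r>0$,
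$$
\|\sqrt{\rho_B}\,O\sqrt{\rho_B}\|_1\le C\,|A|^{1/2}\,\|O\|\,e^{-r/\xi},\qquad B=\{x:\operatorname{dist}(x,A)<r\}.
$$
The constant $C$ depends only on $G$.

## 7 Comments and consequences

### 7.1 Two-point correlators decay exponentially

From here on, $\rho$ denotes the state with the ancillas discarded. Take $A=\{x\}$ and $r=|x-y|$, so that $y\notin B$. In (2.3), the operator $O_y/\|O_y\|$ can be absorbed into $M$. For $O=O_xO_y$ this gives
$$
\|\sqrt\rho\,O\sqrt\rho\|_1\le\|O_y\|\,\mathsf F_B(O_x),
$$
which proves (1.2). The Rényi-1 correlator $\operatorname{tr}(\sqrt\rho\,O\sqrt\rho\,O^*)$ is at most $\|O\|$ times the left side. So it decays exponentially as well.

### 7.2 The SU(2) rotor model has no critical phase

(Continued from Example 2.) Let $\Lambda$ be nontrivial. Each Kraus operator $K_{ij}$ of the probe $\Phi^\Lambda_{xy}$ is $d_\Lambda^{-1/2}$ times a sum of $d_\Lambda$ products $O_xO_y$. In each product, $O_x$ is charged and both factors have norm at most one. Fidelity is subadditive in its second argument, so
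$$
F\big(\rho,\Phi^\Lambda_{xy}(\rho)\big)\le C\,d_\Lambda^{5/2}\,e^{-|x-y|/\xi}
$$
at every finite time. This is the decay predicted in [5], for integer and half-integer probes alike.

The bound on $\xi$ improves for this model. The jump operators are multiplication operators, and summing over them gives
$$
\log Z(a,a')=t\sum_e\Big(\tfrac12\operatorname{tr}D^{1/2}\big(e^{-a_e}e^{a'_e}\big)-1\Big).
$$
Each summand is $O(|a_e|^2+|a_e'|^2)$. So (3.1) and (3.2) hold with single-block terms, with $b=\lceil C_0\rceil$ and $\varepsilon_0=cT^{-1/2}$. Section 4 uses nothing else about these parameters. We may therefore take $\Gamma\le C\sqrt T$ in Lemma 5.1, which gives $\xi\le\exp(C(1+t)^3)$.

### 7.3 Monitoring the environment cannot create order

Let $\rho=\sum_mp_m\rho_m$ be any decomposition, such as one into quantum trajectories. It is produced by a measurement $(M_m)$ on a purifying system. For any phases $\phi_m$, the operator $\sum_me^{i\phi_m}M_m$ is a contraction. Hence, for $O_x$ charged,
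$$
\sum_mp_m\,\big|\operatorname{tr}(\rho_mO_xO_y)\big|\le C\,\|O_x\|\,\|O_y\|\,e^{-|x-y|/\xi}.
$$
This holds even if the whole environment is measured collectively.

### 7.4 Where the hypotheses enter

Semisimplicity is essential in two steps. In Section 4.1, double commutators turn compactly supported rotations into a uniform field. In Section 5.1, the simply connected cover lets us fill every cell without a vortex. Both steps fail for $\mathrm U(1)$, in agreement with the critical phase found in [4].

Dimension two enters through (5.1). A rotation of order one across a cell has $\|a\|_2$ of order one, whatever the size of the cell. In dimension $d$, the squared norm would grow as $L^{d-2}$.

## 8 Conclusions and perspectives

We showed that, under Assumptions 1–3, finite-time decoherence in two dimensions produces neither long-range nor algebraic strong-to-weak order of a semisimple symmetry. The mechanism is that non-commuting rotations at many short scales cancel the Fisher information of a rotation at a long scale.

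Two questions remain. The first is the growth of $\xi$. We cancel the Fisher information in a single round, at a cost of $\Gamma^6$ scales. Reaching the prediction $\log\xi=O(t)$ of [5] would presumably require iterating the construction with the corrected rotations.

The second concerns heavy-tailed noise. For circuits, the power-law bound of [5] needs only a second moment of the on-site charge, whereas Assumption 3 asks for analyticity. We do not know whether a second moment suffices for exponential decay.

## Appendix A. Proof of Lemma 3.2

We use the following form of the Kotecký–Preiss theorem [19]; see also [20, Chapter 5]. On a graph of bounded degree, there is an $\eta>0$, depending only on the degree bound, with this property. Give finite connected sets weights with $|\Delta_X|\le\eta^{|X|}$. Sum the products of the weights over all families of disjoint, pairwise non-adjacent connected subsets of a finite region. Then this sum equals $\exp\sum_X\varphi_X$. Each $\varphi_X$ is a uniformly convergent power series without constant term in the weights of subsets of $X$. Moreover (3.1) holds, with the supremum taken over all such weights.

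**Polymer representation.** For a finite set $I$ of blocks, let $I^+$ consist of the blocks at grid distance at most $3$ from $I$. Let $Z_I$ be the final trace when we keep $\mathcal D_e$ only for $e$ in $I$, and $\mathcal L_e$ only for $e$ in $I^+$. Then $Z_\emptyset=1$, and $Z_I$ is the full trace once $I$ is large enough.

All operations in $Z_I$ act within four blocks of $I$, and the initial state is a product. So $Z_I$ factors over the connected components of $I$. The same is then true of
$$
\Delta_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}Z_{I'} .
$$
The full trace is $\sum_I\Delta_I$, which has the form required above. The weight $\Delta_X$ is holomorphic in the $\mathcal D_e$ with $e$ in $X$, and it vanishes when they are all zero. It remains to show that $|\Delta_X|\le\eta^{|X|}$.

**Isolating well-separated blocks.** Choose $X'\subset X$ with $|X'|\ge|X|/81$ whose blocks are at mutual grid distance at least $9$. Fix $I_0\subset X\setminus X'$. We bound the alternating sum of $Z_{I_0\cup I_1}$ over $I_1\subset X'$.

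For each $\beta\in X'$, introduce a parameter $\nu_\beta\in[0,2]$. As $\nu_\beta$ goes from $0$ to $1$, switch on linearly the terms $\mathcal L_e$ with $e$ in $\beta^+\setminus I_0^+$. As it goes from $1$ to $2$, switch on the terms $\mathcal D_e$ with $e$ in $\beta$. The alternating sum is the integral over $[0,2]^{X'}$ of the mixed derivative of the trace in all these parameters. By Duhamel's formula, each derivative inserts one of the switched terms at some time.

Nonnegative combinations of the $\mathcal L_e$ generate channels, which have diamond norm one. Hence, in all the expressions below, the product of the norms of the propagators is at most $e^{2c_0|X|}$.

**An insertion with $\nu_\beta>1$.** The inserted term is some $\mathcal D_e$. A block contains $2b^2$ edges, so summing over $e$ and integrating over time costs at most $2c_0$.

**An insertion with $\nu_\beta<1$.** The inserted term is $\mathcal L_{e_1}(\tau_1)$, for one of at most $98b^2$ edges. Consider the square of radius $b$ around the base point of $e_1$. No perturbation $\mathcal D_e$ that is present acts on this square. The squares belonging to different $\beta$ are disjoint.

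The partial trace of $\mathcal L_{e_1}\sigma$ over the two sites of $e_1$ is zero for every $\sigma$. So the expression vanishes if we delete, after time $\tau_1$, all terms that touch these sites. Apply Duhamel's formula to this deletion. It replaces the expression by a sum over one further insertion $\mathcal L_{e_2}(\tau_2)$, with a coefficient in $[0,1]$. Here $\tau_2>\tau_1$, and $e_2$ is one of the seven edges that touch $e_1$.

The same reasoning applies to $\mathcal L_{e_2}(\tau_2)$. We repeat it until the chain has $b$ insertions. The chain stays inside its square, so the expansions for different $\beta$ do not interfere. Since $\|\mathcal L_e\|_\diamond\le1$, the total cost for $\beta$ is at most
$$
98b^2\,\frac{7^{b-1}T^b}{b!}\le98b^2\Big(\frac{7eT}b\Big)^b .
$$

**Conclusion.** There are at most $2^{|X|}$ choices of $I_0$. For $c_0$ small and $C_0$ large, we obtain
$$
|\Delta_X|\le\big(2e^{2c_0}\big)^{|X|}\Big(2c_0+98b^2(7e/C_0)^b\Big)^{|X|/81}\le\eta^{|X|}.
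$$
This proves the lemma. ∎

## Appendix B. Generation by elements of order three

Each root of the simply connected group $G$ gives a subgroup isomorphic to $\mathrm{SU}(2)$, and the Lie algebras of these subgroups span $\mathfrak g$. In each subgroup, choose two elements of order three with different axes. Call the resulting list $k_1,\dots,k_m$.

On the corresponding copy of $\mathfrak{su}(2)$, the image of $1-\operatorname{Ad}k_i$ is the plane orthogonal to the axis of $k_i$. Therefore $\sum_i(1-\operatorname{Ad}k_i)\mathfrak g=\mathfrak g$. It follows that the map
$$
(h_1,\dots,h_m)\mapsto\prod_ih_ik_ih_i^{-1}k_i^{-1}
$$
is a submersion at the identity, so its image contains a neighborhood of the identity. Since $G$ is compact and connected, a finite power of that neighborhood is all of $G$. Thus every element of $G$ is a product of boundedly many conjugates of the $k_i^{\pm1}$. ∎

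## References

1. J. Y. Lee, C.-M. Jian and C. Xu. Quantum criticality under decoherence or weak measurement. *PRX Quantum* 4, 030317, 2023.
2. L. A. Lessa, R. Ma, J.-H. Zhang, Z. Bi, M. Cheng and C. Wang. Strong-to-weak spontaneous symmetry breaking in mixed quantum states. *PRX Quantum* 6, 010344, 2025.
3. P. Sala, S. Gopalakrishnan, M. Oshikawa and Y. You. Spontaneous strong symmetry breaking in open systems: purification perspective. *Phys. Rev. B* 110, 155150, 2024.
4. J. Hauser, K. Su, H. Ha, J. Lloyd, T. G. Kiely, R. Vasseur, S. Gopalakrishnan, C. Xu and M. P. A. Fisher. Strong-to-weak symmetry breaking in open quantum systems: from discrete particles to continuum hydrodynamics. arXiv:2602.16045, 2026.
5. R. Ma, A. Sarma and C. Xu. Mermin-Wagner constraints on local decoherence. arXiv:2612.37790, 2026.
6. A. Sarma, R. Ma and C. Xu. Threshold-free symmetry-enriched topological quantum memory. arXiv:2611.07017, 2026.
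7. P. Sala, V. Temkin, C. Xu, D. Podolsky and E. Altman. Climbing the fusion tree: center ordering and decoding hierarchy in non-Abelian mixed states. arXiv:2610.06692, 2026.
8. F. Divi, L. A. Lessa and C. Wang. Local strong-to-weak spontaneous symmetry breaking. arXiv:2605.28967, 2026.
9. C. Zhang. Local diagnostics for strong-to-weak spontaneous symmetry breaking and non-equilibrium phase transitions. arXiv:2605.29113, 2026.
10. A. M. Polyakov. Interaction of Goldstone particles in two dimensions. *Phys. Lett. B* 59, 79–81, 1975.
11. OpenAI. Exponential decay in two-dimensional classical O(n) models. Preprint, 2026.
12. J. Ding, F. Huang and P. Yang. Exponential decay for the two-dimensional Heisenberg model. arXiv:2611.04908, 2026.
13. B. M. Escher, R. L. de Matos Filho and L. Davidovich. General framework for estimating the ultimate precision limit in noisy quantum-enhanced metrology. *Nature Physics* 7, 406–411, 2011.
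14. S. Albeverio, R. Høegh-Krohn and D. Testard. Irreducibility and reducibility for the energy representation of the group of mappings of a Riemannian manifold into a compact semisimple Lie group. *J. Funct. Anal.* 41, 378–396, 1981.
15. A. Chefles, R. Jozsa and A. Winter. On the existence of physical transformations between sets of quantum states. *Int. J. Quantum Inf.* 2, 11–21, 2004.
16. E. Dennis, A. Kitaev, A. Landahl and J. Preskill. Topological quantum memory. *J. Math. Phys.* 43, 4452–4505, 2002.
17. B. T. McDonough, C. Yin, A. Lucas and C. Zhang. Lieb-Robinson bounds with exponential-in-volume tails. arXiv:2502.02652, 2025.
18. A. Uhlmann. The "transition probability" in the state space of a *-algebra. *Rep. Math. Phys.* 9, 273–279, 1976.
19. R. Kotecký and D. Preiss. Cluster expansion for abstract polymer models. *Commun. Math. Phys.* 103, 491–498, 1986.
20. S. Friedli and Y. Velenik. *Statistical Mechanics of Lattice Systems.* Cambridge University Press, 2017.
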